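\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Zeros of the Cuspidal Part of $E_kE_l$]{On the Zeros of the Cuspidal Part of a Product of Two Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the conjecture of Reitzes, Vulakh and Young that, for all even $k,l\ge4$, the cusp form $E_kE_l-E_{k+l}$ either vanishes identically or has no zeros in the interior of the standard fundamental domain. We also show that its non-elliptic zeros are simple, and we determine for every pair of weights how many of them lie on the circular part of the boundary and how many on the vertical part.
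\end{abstract}
\maketitle

\section{Introduction}
For an even integer $w\ge4$, let
\[E_w(z)=\frac12\sum_{\gcd(c,d)=1}(cz+d)^{-w},\qquad z\in\HH,\]
be the normalized Eisenstein series of weight $w$ for $\mathrm{PSL}_2(\Z)$. Let $\cF$ be the standard fundamental domain. It is the union of the open set $\{|z|>1,\ |\Re z|<\frac12\}$ with the arc and the half-line
\[\cA=\left\{e^{i\theta}:\tfrac{\pi}{2}\le\theta\le\tfrac{2\pi}{3}\right\},\qquad \cL=\left\{-\tfrac12+iy:y\ge\tfrac{\sqrt3}{2}\right\},\]
which meet at $\rho=e^{2\pi i/3}$. By the valence formula, a nonzero modular form of weight $w$ has about $w/12$ zeros in $\cF\cup\{\infty\}$.

Where these zeros lie depends strongly on the form. F.~Rankin and P.~Swinnerton-Dyer \cite{RSD} proved that those of $E_w$ are all on $\cA$, and W.~Duke and P.~Jenkins \cite{DJ} proved the same for many elements of a canonical basis of weakly holomorphic forms. In contrast, the zeros of cuspidal Hecke eigenforms equidistribute in $\cF$ as the weight grows \cite{Rud}, \cite{HS}.

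This paper concerns the cusp forms
\[\Delta_{k,l}=E_kE_l-E_{k+l},\qquad k\ge l\ge4\text{ even}.\]
There are no nonzero cusp forms of weight $8$, $10$ or $14$, so we exclude these values of $k+l$. On the basis of computations for $k,l\le100$, S.~Reitzes, P.~Vulakh and M.~Young conjectured that the zeros of $\Delta_{k,l}$ in $\cF$ always lie on $\cA\cup\cL$ \cite[Conjecture~1.1]{RVY}. They proved this when $l$ exceeds an effective but uncomputed constant \cite[Theorem~1.2]{RVY}, and in that range they counted the zeros on $\cA$ and on $\cL$. They also conjectured that for $l=4,6,8$ all the zeros are on $\cA$ \cite[Conjecture~1.3]{RVY}, and reported a proof of this by Reitzes, which their paper omits. The non-cuspidal forms $E_kE_l+E_{k+l}$ were treated by J.~Klangwang \cite{Kla}. H.~Xue and D.~Zhu have also studied zeros of combinations of this kind, in work that we have not been able to consult.

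We prove the conjecture for all weights.

\begin{thm}\label{main}
Let $k\ge l\ge4$ be even, with $k+l\notin\{8,10,14\}$. Then all the zeros of $\Delta_{k,l}$ in $\cF$ lie on $\cA\cup\cL$. Moreover, for any interval $I\subset\left(\frac\pi2,\frac{2\pi}3\right)$, the number of zeros with argument in $I$ is $\frac{k-l}{2\pi}|I|+O(1)$ on $\cA$ and $\frac l\pi|I|+O(1)$ on $\cL$, with absolute implied constants.
\end{thm}

We can also count the zeros exactly. Write
\begin{equation}\label{weight}
k+l=12D+4v+6v',\qquad v\in\{0,1,2\},\quad v'\in\{0,1\},
\end{equation}
so that $D$ is the dimension of the space of cusp forms of weight $k+l$. Let $A_{k,l}$ and $B_{k,l}$ be the numbers of zeros of $\Delta_{k,l}$ on $\cA\smallsetminus\{i,\rho\}$ and on $\cL\smallsetminus\{\rho\}$.

\begin{thm}\label{count}
Let $k,l$ be as in Theorem \ref{main}. The orders of $\Delta_{k,l}$ at $\rho$, $i$ and $\infty$ are exactly $v$, $v'$ and $1$, all its other zeros in $\cF$ are simple, and $A_{k,l}+B_{k,l}=D-1$. We have $B_{k,l}=\lceil l/6\rceil-2$ in the following cases, where congruences are modulo $6$:
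\begin{enumerate}[label=(\roman*)]
\item $l\equiv2$;
\item $l\equiv0$, $k\equiv2$ and $3k(k+1)<(k+l)(k+l+1)$;
\item $l\equiv4$, $k\equiv0$ and $k<2l$;
\item $l\equiv k\equiv4$ and $(k+l)(k+l+1)\le6kl$.
\end{enumerate}
In all other cases $B_{k,l}=\lceil l/6\rceil-1$. In particular, for $l=4,6,8$ all the zeros lie on $\cA$.
\end{thm}

The thresholds in (ii)--(iv) are those found for large $l$ in \cite[\S1.1]{RVY}, with one difference. Equality holds in (iv) for infinitely many pairs, such as $(k,l)=(1066,286)$. The arXiv version of \cite{RVY} assigns the larger value of $B_{k,l}$ to these pairs, but an exponentially small term decides them the other way.

As in \cite{RSD}, we exhibit as many sign changes as the valence formula allows, and our sample points on $\cA$ and $\cL$ are those of \cite{RVY}. Two things make it possible to reach all weights. First, in \cite{RVY} the Eisenstein series is approximated on $\cL$ in three separate ranges of the height. We use instead a single one-sided inequality, Proposition \ref{tail}, which holds at every sample point on $\cL$. Second, we treat $\cA\cup\cL$ as one geodesic. A parity argument then accounts for the zero near the corner, and Theorem \ref{main} does not require knowing on which side of $\rho$ it falls. No case is left to a computer.

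In \S\ref{background} we fix notation. Theorem \ref{main} is proved in \S\ref{proofmain} and Theorem \ref{count} in \S\ref{proofcount}, which ends with some examples.

\section{Background and Preliminaries}\label{background}
Throughout, $k\ge l\ge4$ are even, and
\[n=k+l,\qquad m=k-l.\]
The letter $w$ denotes a general even weight. The classical facts used in this section can be found in \cite[Chapter VII]{Serre}.

\subsection{The Faber Polynomial}
Let $\Delta=(E_4^3-E_6^2)/1728$ and $j=E_4^3/\Delta$. The form $\Delta$ has no zeros in $\HH$. In $\cF$, the forms $E_4$ and $E_6$ vanish only at $\rho$ and at $i$ respectively, and these zeros are simple. With the notation of \eqref{weight}, we have
\begin{equation}\label{faber}
\Delta_{k,l}=\Delta^DE_4^vE_6^{v'}F_{k,l}(j)
\end{equation}
for a unique real polynomial $F_{k,l}$, the Faber polynomial of $\Delta_{k,l}$. If it is nonzero, its degree is $D-\ord_\infty(\Delta_{k,l})\le D-1$. Note that
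\begin{equation}\label{vv}
v\equiv n\pmod 3,\qquad v'\equiv n/2\equiv m/2\pmod 2.
\end{equation}

\subsection{The Boundary as a Single Geodesic}\label{geodesic}
For $\vp\in\left[\frac\pi4,\frac\pi2\right)$, put
\[r=r(\vp)=\frac1{2\cos\vp}.\]
For $\vp\le\frac\pi3$ the point $e^{2i\vp}$ runs over $\cA$. The map $z\mapsto z/(z+1)$ sends $e^{2i\vp}$ to $re^{i\vp}=\frac12+\frac i2\tan\vp$, and for $\vp\ge\frac\pi3$ this point runs over $\cL+1$. Since $j$ is real and injective on $\cA\cup\cL$, the function $J(\vp)=j(e^{2i\vp})$ decreases strictly from $1728$ to $-\infty$, with $J(\frac\pi3)=0$.

If $f$ has weight $w$ and real Fourier coefficients, then $\overline{f(e^{2i\vp})}=f(-e^{-2i\vp})=e^{2iw\vp}f(e^{2i\vp})$, so $e^{iw\vp}f(e^{2i\vp})$ is real. For $f=E_w$ we denote this function by $e_w$:
\begin{equation}\label{ew}
e_w(\vp)=\frac12\sum_{\gcd(c,d)=1}\left(ce^{i\vp}+de^{-i\vp}\right)^{-w}=r^wE_w\left(re^{i\vp}\right).
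\end{equation}
The function $e_6$ vanishes only at $\frac\pi4$. The function $e_4$ has a simple zero at $\frac\pi3$ and no other zero. As $e_4(\frac\pi4)=-E_4(i)<0$, it is negative for $\vp<\frac\pi3$ and positive for $\vp>\frac\pi3$.

The real function attached to $\Delta_{k,l}$ is $G=e_ke_l-e_n$. By \eqref{faber},
\begin{equation}\label{G}
G(\vp)=\left(e^{12i\vp}\Delta(e^{2i\vp})\right)^De_4(\vp)^v\,e_6(\vp)^{v'}F_{k,l}(J(\vp)),
\end{equation}
and the first factor on the right is real and of constant sign.

\section{Proof of Theorem \ref{main}}\label{proofmain}
We start with the estimates for individual Eisenstein series.

\subsection{Bounds for Lattice Sums and Cosines}
For $0\le\eta\le\frac12$, let
\[Z_w(\eta)=\sum\left(c^2+d^2-2\eta cd\right)^{-w/2},\]
where the sum is over coprime pairs $(c,d)$ up to sign, other than $(1,0)$, $(0,1)$ and $(1,1)$. For $\vp\in\left[\frac\pi4,\frac\pi3\right]$ and $\eta=-\cos2\vp$, formula \eqref{ew} gives
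\begin{equation}\label{Uw}
e_w=2\cos w\vp+r^w+U_w,\qquad |U_w|\le Z_w(\eta).
\end{equation}

\begin{lemma}\label{Z}
We have $Z_6(\frac12)<0.134$, and $Z_w(\eta)\le0.17\cdot2^{3-w/2}$ for all $w\ge6$ and $0\le\eta\le\frac12$.
\end{lemma}
\begin{proof}
The zeta functions of $\Z[i]$ and $\Z[\rho]$ factor as $\zeta(s)L(s,\chi_{-4})$ and $\zeta(s)L(s,\chi_{-3})$. Hence
\[Z_6(0)=\frac{2\zeta(3)L(3,\chi_{-4})}{\zeta(6)}-\frac{17}{8},\qquad Z_6(\tfrac12)=\frac{3\zeta(3)L(3,\chi_{-3})}{\zeta(6)}-3.\]
Here $\zeta(3)/\zeta(6)<1.1816$, $L(3,\chi_{-4})=\frac{\pi^3}{32}<0.969$ and $L(3,\chi_{-3})=\frac{4\pi^3}{81\sqrt3}<0.8841$. Thus $Z_6(0)<0.17$ and $Z_6(\frac12)<0.134$. Each term of $Z_6$ is convex in $\eta$, so $Z_6(\eta)<0.17$ on the whole interval. Finally, $c^2+d^2-2\eta cd\ge2$ for every pair in the sum, so $Z_w\le2^{3-w/2}Z_6$.
\end{proof}

\begin{lemma}\label{cos}
Let $w\ge0$ be even and let $t\ge0$.
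\begin{enumerate}[label=(\roman*)]
\item If $\vp=\frac\pi3-t\ge\frac\pi4$, then $r\le2^{-6t/\pi}$ and $r^w\cos w\vp\ge-\frac23$.
\item If $\vp=\frac\pi3+t<\frac\pi2$, then $r\ge e^{\sqrt3\,t}$ and $r^{-w}\cos w\vp\ge-\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\log r$ has derivative $\tan\vp$, so it is convex. It therefore lies below its chord over $\left[\frac\pi4,\frac\pi3\right]$ and above its tangent at $\frac\pi3$. These are the two bounds on $r$.

Put $u=wt$. In both cases,
\[-\cos w\vp\le\tfrac12+\tfrac{\sqrt3}2u.\]
Indeed, if $6\nmid w$ the left side is $\frac12\cos u\pm\frac{\sqrt3}2\sin u$. If $6\mid w$ it is $-\cos u$, which is positive only for $u>\frac\pi2$, where the right side exceeds $1$.

In (i) we have $r^w\le(1+1.3u)^{-1}$, because $\frac{6\log2}{\pi}>1.3$. The claim follows since $\frac{\sqrt3}2<\frac23\cdot1.3$. In (ii) it follows from $r^{-w}\le(1+\sqrt3u)^{-1}$.
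\end{proof}

\subsection{A One-Sided Bound on the Vertical Line}
Let $\frac\pi3<\vp<\frac\pi2$ and $z=re^{i\vp}=\frac12+iy$. Let $\Omega$ be the set of numbers $cz+d$ with $c\ge1$ and $\gcd(c,d)=1$, other than $z$ and $z-1=-\bar z$. Put
\[T_w=\sum_{\omega\in\Omega}\omega^{-w},\qquad M_w=\sum_{\omega\in\Omega}|\omega|^{-w}.\]
Then $T_w$ is real, and
\begin{equation}\label{Tw}
E_w(z)=1+2r^{-w}\cos w\vp+T_w.
\end{equation}
Each $|cz+d|$ increases with $y$. Comparing with $y=\frac{\sqrt3}2$, we get
\begin{equation}\label{Mw}
|\omega|^2\ge3\quad(\omega\in\Omega),\qquad M_w\le Z_w(\tfrac12)<\tfrac16\quad(w\ge6).
\end{equation}

When $y$ is large, $T_l$ need not be small compared with $r^{-l}$. However, if $l\vp$ is a multiple of $\pi$, then its large terms point in nearly the same direction as the main term.

\begin{prop}\label{tail}
Let $l\ge8$ be even, and let $\vp\in\left(\frac\pi3,\frac\pi2\right)$ satisfy $l\vp\in\pi\Z$. Put $\eps=\cos l\vp=\pm1$. Then
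\[\eps T_l\ge\tfrac12M_l-\tfrac9{10}r^{-l}.\]
\end{prop}
\begin{proof}
Let $\psi=\frac\pi2-\vp$ and $\tau=\tan\psi=\frac1{2y}$. Since $l\psi$ is a positive multiple of $\pi$,
\begin{equation}\label{tau}
\frac\pi l\le\psi\le\tau<\frac1{\sqrt3}.
\end{equation}

\emph{Phases of the terms with $c=1$.} These terms come from $\omega=\pm\frac a2+iy$ with $a\ge3$ odd. Define
\[\delta_a=a\arctan\tau-\arctan(a\tau),\qquad\lambda_a=\frac12\log\frac{1+a^2\tau^2}{1+\tau^2}.\]
The number $\frac a2+iy$ has modulus $re^{\lambda_a}$ and argument $\vp-(a-1)\psi+\delta_a$. As $l(a-1)\psi\in2\pi\Z$, the two terms with a given $a$ contribute
\begin{equation}\label{pair}
2r^{-l}e^{-l\lambda_a}\cos(l\delta_a)
\end{equation}
to $\eps T_l$. Differentiating with respect to $\tau$ shows that
\[\delta_a=a\int_0^\tau u^2f(u)\,du,\qquad\lambda_a=\int_0^\tau uf(u)\,du,\qquad f(u)=\frac{a^2-1}{(1+u^2)(1+a^2u^2)}.\]
Since $f$ is decreasing,
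\[\int_0^\tau u\left(u-\tfrac23\tau\right)f(u)\,du\le f\left(\tfrac23\tau\right)\int_0^\tau u\left(u-\tfrac23\tau\right)du=0.\]
Thus the phase of a term is controlled by its size:
\begin{equation}\label{phase}
0\le\delta_a\le\tfrac23a\tau\lambda_a.
\end{equation}

Let $a_0$ be the least odd $a\ge3$ with $l\delta_a>\frac\pi3$. It exists because $\delta_a\to\infty$. For $a<a_0$ the cosine in \eqref{pair} is at least $\frac12$. For every other $\omega\in\Omega$ we use the trivial bound $\eps\Re(\omega^{-l})\ge\frac12|\omega|^{-l}-\frac32|\omega|^{-l}$. This gives
\begin{equation}\label{WV}
\eps T_l\ge\tfrac12M_l-\tfrac32r^{-l}(2W+V),
\end{equation}
where
\[W=\sum_{\substack{a\ge a_0\\ a\text{ odd}}}e^{-l\lambda_a},\qquad V=r^l\sum_{c\ge2}\sum_{d\in\Z}|cz+d|^{-l}.\]

\emph{A bound for $W$.} Put $s=a_0\tau$ and $L=l\lambda_{a_0}$. The terms of $W$ decrease, so
\[W\le e^{-L}+\frac1{2\tau}\int_s^\infty\frac us\left(\frac{1+u^2}{1+\tau^2}\right)^{-l/2}du=e^{-L}\left(1+\frac{s+s^{-1}}{2\tau(l-2)}\right).\]
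By \eqref{tau} and $l\ge8$, we have $\tau(l-2)\ge\frac{3\pi}4$. Hence
\[W\le e^{-L}\left(1+\frac2{3\pi}\left(s+s^{-1}\right)\right).\]
There are two lower bounds for $L$. By \eqref{phase} and the choice of $a_0$, we have $L>\frac\pi{2s}$. Also, since $\tau\le\frac s3$ and $\tau^2<\frac13$,
\[L=\frac l2\log\left(1+\frac{s^2-\tau^2}{1+\tau^2}\right)\ge4\log\left(1+\tfrac23s^2\right).\]
Therefore
\[W\le\begin{cases}
e^{-\pi/(2s)}\left(1+\frac2{3\pi}\left(\frac9{10}+s^{-1}\right)\right),&s\le\frac9{10},\\[4pt]
\left(1+\frac23s^2\right)^{-4}\left(1+\frac2{3\pi}\left(s+\frac{10}9\right)\right),&s\ge\frac9{10}.
\end{cases}\]
The first expression is a decreasing function of $s^{-1}$. The second has logarithmic derivative at most $\frac1s-\frac{16s}{3+2s^2}$, which is negative for $s\ge\frac9{10}$. So both are largest at $s=\frac9{10}$, where they are less than $0.178\cdot1.43$. Thus $W<0.26$.

\emph{A bound for $V$.} The sum over $\Z$ of a positive unimodal function is at most its maximum plus its integral, and $\int_\R(1+u^2)^{-l/2}du\le\frac{5\pi}{16}<1$. Hence
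\[\sum_{d\in\Z}|cz+d|^{-l}\le(cy)^{-l}(1+cy).\]
By \eqref{tau}, $y\le\frac l{2\pi}$ and $r/y=\sqrt{1+\tau^2}<\frac2{\sqrt3}$. It follows that
\[V\le\sum_{c\ge2}\left(\frac2{\sqrt3\,c}\right)^l\left(1+\frac{cl}{2\pi}\right).\]
Each term decreases with $l\ge8$, so
\[V\le\left(\tfrac43\right)^4\left(\zeta(8)-1+\tfrac4\pi\left(\zeta(7)-1\right)\right)<0.05.\]
Now $\frac32(2W+V)<0.855$, and \eqref{WV} proves the proposition.
\end{proof}

\subsection{The Key Proposition}
We can now determine the sign of $G$ at the sample points.

\begin{prop}\label{key}
We have $(-1)^hG(\vp)>0$ in each of the following cases, where $h$ is an integer:
\begin{enumerate}[label=(\roman*)]
\item $\vp=\frac\pi3$, $h=0$, and $k\equiv l\equiv0\pmod6$;
\item $\vp=\frac\pi3-\frac{\pi h}{3m}$, $h\equiv m\pmod3$, and $1\le h\le\frac m4$;
\item $\vp=\frac\pi3+\frac{\pi h}{3l}$, $h\equiv-l\pmod3$, and $1\le h<\frac l2$.
\end{enumerate}
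\end{prop}

\subsection{Proof of Proposition \ref{key}}
Write $\eps=(-1)^h$. In case (i), \eqref{Uw} and Lemma \ref{Z} give $|e_w(\frac\pi3)-3|\le0.17$ for $w=k,l,n$. So $G(\frac\pi3)\ge2.83^2-3.17>0$.

In case (ii) we have $m\ge4$ and $\vp\in\left[\frac\pi4,\frac\pi3\right)$. Moreover $m\vp=\pi\frac{m-h}3$, and the integer $\frac{m-h}3$ has the parity of $h$. So, with $C=\cos l\vp$, we have $\cos k\vp=\eps C$ and $\cos n\vp=\eps(2C^2-1)$. Inserting \eqref{Uw} for $e_k$ and $e_n$, we obtain
\begin{equation}\label{arc}
\eps G=\left(2-4C^2+2Ce_l\right)+\eps r^k\left(e_l-r^l\right)+\eps\left(e_lU_k-U_n\right).
\end{equation}
Lemma \ref{cos}(i) gives $r^m\le4^{-h}$, and $r<1$. Hence
\begin{equation}\label{rm}
\eps r^m,\ \eps r^k\in\left[-\tfrac14,\tfrac1{16}\right].
\end{equation}

\subsubsection{Case (ii) with $l\ge6$}
Inserting \eqref{Uw} for $e_l$ as well, we can write \eqref{arc} as
\[\eps G=2+2Cr^l\left(1+\eps r^m\right)+\left(2C+\eps r^k\right)U_l+\eps\left(e_lU_k-U_n\right).\]
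Here $k\ge10$, $n\ge16$ and $|e_l|\le3.17$. By Lemmas \ref{Z} and \ref{cos}(i), and by \eqref{rm},
\[\eps G\ge2-\frac43\cdot\frac{17}{16}-0.17\left(\frac94+\frac{3.17}4+\frac1{32}\right)>0.06.\]

\subsubsection{Case (ii) with $l=4$}
The series for $e_4$ converges too slowly for the previous argument, so we use $E_4^2=E_8$. Let $\eta=-\cos2\vp$, so that $C=2\eta^2-1<0$ and $r^{-2}=2-2\eta$. Put $x=4C^2$ and $R=r^8+U_8$, and recall that $|U_8|\le0.085$. Then
\[e_4^2=e_8=x-2+R<4,\]
and so $-2<e_4<0$. The first bracket in \eqref{arc} therefore equals
\[2-x+\sqrt{x(x-2+R)}.\]
We claim that this is at least $\frac14$. That is clear if $x\le\frac74$. If $x>\frac74$, squaring shows that the claim is equivalent to
\[x\left(R+\tfrac32\right)\ge\tfrac{49}{16}.\]
If $\eta\ge0.35$, then $R\ge1.3^{-4}-0.085>\frac14$, and the inequality holds. If $\eta<0.35$, then $x>2.25$ and $R+\frac32>1.4$, and it holds again.

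Since $-3<e_4-r^4<0$, the second term in \eqref{arc} is at least $-\frac3{16}$ by \eqref{rm}, and it is positive when $\eps=-1$. The third term has absolute value at most $\frac94\cdot0.17\cdot2^{3-k/2}$. For $k\ge12$ we conclude that
\[\eps G\ge\tfrac14-\tfrac3{16}-0.05>0.\]
For $8\le k<12$ we have $m<8$, so $h=1$ and $\eps=-1$. Then $\eps G\ge\frac14-0.2>0$.

\subsubsection{Case (iii)}
No such $h$ exists for $l=4$ or $l=6$, so $l\ge8$. We have $l\vp=\pi\frac{l+h}3$, so $\cos l\vp=\eps$ and Proposition \ref{tail} applies. Put
\[\xi=\eps r^{-l},\qquad P=r^{-m}\cos m\vp.\]
Lemma \ref{cos}(ii) gives $r^{-l}\le e^{-\pi h/\sqrt3}<6^{-h}$, as well as a lower bound for $P$. Thus
\begin{equation}\label{xiP}
-\tfrac16\le\xi\le\tfrac1{36},\qquad-\tfrac12\le P\le1.
\end{equation}
At $z=re^{i\vp}$, formula \eqref{Tw} reads
\[E_l=1+2\xi+T_l,\qquad E_k=1+2\xi P+T_k,\qquad E_n=1+2\xi^2P+T_n.\]
Using \eqref{ew}, we find
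\begin{multline}\label{side}
\eps r^{-n}G=2r^{-l}\left(1+P+\xi P\right)+(1+2\xi P)\,\eps T_l\\+(1+2\xi)\,\eps T_k+\eps\left(T_kT_l-T_n\right).
\end{multline}
Both $1+2\xi P$ and $1+2\xi$ are at least $\frac23$. The difference $T_kT_l-T_n$ is the sum of $\omega_1^{-k}\omega_2^{-l}$ over distinct $\omega_1,\omega_2\in\Omega$, so its absolute value is at most $M_kM_l$.

Suppose first that $k=l$, so that $P=1$. Proposition \ref{tail}, \eqref{Mw} and \eqref{xiP} give
\[\eps r^{-n}G\ge r^{-l}\left(\tfrac{11}5-\tfrac85\xi\right)+M_l\left(1+2\xi-M_l\right)>0.\]

Suppose now that $k\ge l+2$. Then $|T_k|\le M_k\le\frac13M_l$ by \eqref{Mw}. Applying Proposition \ref{tail} to the term $\eps T_l$ in \eqref{side}, we get
\[\eps r^{-n}G\ge r^{-l}\left(\tfrac{11}{10}+\left(2+\tfrac15\xi\right)P\right)+\tfrac16M_l\left(1+2\xi(3P-2)-2M_l\right).\]
By \eqref{xiP}, the first bracket is at least $\frac1{10}(1-\xi)>0$. Also $\xi(3P-2)\ge-\frac16$, so the second bracket is at least $\frac23-2M_l>0$. This completes the proof of Proposition \ref{key}.\qed

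\subsection{Proof of Theorem \ref{main}}\label{nodes}
Let $h_2\in\{1,2,3\}$ be congruent to $-l$ modulo $3$, and put
\[h_1=v+3-h_2\in\{0,\dots,4\}.\]
By \eqref{vv}, $h_1\equiv n+l\equiv m\pmod3$. Also, $h_1=0$ exactly when $k\equiv l\equiv0\pmod6$. We define two sets of nodes:
\begin{align*}
\text{left nodes:}&\quad\vp=\frac\pi3-\frac{\pi h}{3m},&&h\equiv h_1\pmod3,\quad h_1\le h\le\frac m4,\\
\text{right nodes:}&\quad\vp=\frac\pi3+\frac{\pi h}{3l},&&h\equiv h_2\pmod3,\quad h_2\le h<\frac l2.
\end{align*}
The left node with $h=0$ is understood to be $\frac\pi3$, also when $m=0$. Proposition \ref{key} applies at every node.

We first count the nodes. For the left nodes, $\frac{m-h}3$ runs over the integers from $\lceil\frac m4\rceil=\frac{m+2v'}4$ to $\frac{m-h_1}3$. For the right nodes, $\frac{l+h}3$ runs from $\frac{l+h_2}3$ to $\frac l2-1$. So their numbers are
\[\frac m{12}-\frac{h_1}3-\frac{v'}2+1\qquad\text{and}\qquad\frac l6-\frac{h_2}3=\left\lceil\frac l6\right\rceil-1.\]
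Both expressions are integers greater than $-1$, so they remain correct when a range is empty. Their sum is $\frac n{12}-\frac v3-\frac{v'}2=D$.

Next we read off the signs of $F_{k,l}(J(\vp))$ from \eqref{G}. If $\frac\pi4$ is a node, then $4\mid m$ and $v'=0$. If $\frac\pi3$ is a node, then $v=0$. By \S\ref{geodesic} and Proposition \ref{key}, there is therefore a fixed $\sigma=\pm1$ such that $F_{k,l}(J(\vp))$ is nonzero at every node, with sign $\sigma(-1)^{h+v}$ at left nodes and $\sigma(-1)^h$ at right nodes.

These signs alternate. Between neighbouring nodes of the same kind, $h$ changes by $3$. If both kinds occur, the last left node and the first right node have $h=h_1$ and $h=h_2$, and $h_1+v+h_2=2v+3$ is odd.

Since $D\ge1$ and $\deg F_{k,l}\le D-1$, we have proved the following statement:
\begin{quote}
$(*)$ The polynomial $F_{k,l}$ has degree exactly $D-1$ and its roots are simple. They have the form $J(\vp)$, with exactly one $\vp$ in each of the $D-1$ open intervals between neighbouring nodes.
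\end{quote}
In particular, all the roots lie in $(-\infty,1728)$. By \eqref{faber}, all the zeros of $\Delta_{k,l}$ in $\cF$ lie on $\cA\cup\cL$.

Finally, with at most a bounded number of exceptions, the left nodes are the multiples of $\frac\pi m$ in $\left[\frac\pi4,\frac\pi3\right]$ (there is at most one left node if $m=0$). The right nodes are the multiples of $\frac\pi l$ in $\left(\frac\pi3,\frac\pi2\right)$. The point of $\cF$ corresponding to $\vp$ has argument $2\vp$ on $\cA$ and $\pi-\vp$ on $\cL$. So $(*)$ also gives the asserted distribution of the zeros.\qed

\section{Counting the Zeros}\label{proofcount}
In this section we prove Theorem \ref{count}. Statement $(*)$ places every zero on $\cA$ or on $\cL$, except possibly one zero between the last left node and the first right node. To place that zero, we find the sign of the leading Taylor coefficient of $G$ at $\frac\pi3$.

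\subsection{The Expansion at $\rho$}
For even $w\ge6$, let $v(w)\in\{0,1,2\}$ be the residue of $w$ modulo $3$, so that $v=v(n)$. Define
\[b_w=\binom{w+v(w)-1}{v(w)},\qquad L_w=\frac16\sum_\lambda\frac{\bar\lambda^{v(w)}}{\lambda^{w+v(w)}},\]
where $\lambda$ runs over the primitive vectors of the lattice $\Z[\rho]$. Thus $b_w=1$, $w$ or $\frac{w(w+1)}2$ according as $w\equiv0$, $4$ or $2\pmod6$. The number $L_w$ is real.

\begin{lemma}\label{taylor}
For small real $t$, put $g=\cos t-\frac{\sin t}{\sqrt3}$ and $s=\frac{2\sin t}{\sqrt3\,g}$. As $t\to0$,
\[g^we_w\left(\tfrac\pi3+t\right)=3b_wL_ws^{v(w)}+O_w\left(|s|^{v(w)+3}\right).\]
Furthermore,
\[|L_w-1|\le1.21\cdot3^{-w/2},\qquad\left|L_w-1-(-1)^{v(w)}(-3)^{-w/2}\right|\le3\cdot7^{-w/2}.\]
\end{lemma}
\begin{proof}
As $(c,d)$ runs over coprime pairs, $\lambda=ce^{i\pi/3}+de^{-i\pi/3}$ runs over the primitive vectors of $\Z[\rho]$. For $\vp=\frac\pi3+t$,
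\[ce^{i\vp}+de^{-i\vp}=\lambda\cos t-\frac{\lambda+2\bar\lambda}{\sqrt3}\sin t=g\left(\lambda-s\bar\lambda\right).\]
By \eqref{ew} and the binomial series, for $|s|<1$ we have
\[g^we_w(\vp)=\frac12\sum_{\nu\ge0}\binom{w+\nu-1}{\nu}s^\nu\sum_\lambda\frac{\bar\lambda^\nu}{\lambda^{w+\nu}}.\]
Multiplying $\lambda$ by the six units shows that the inner sum vanishes unless $6\mid w+2\nu$, that is, unless $\nu\equiv w\pmod3$. This gives the expansion.

The units contribute $1$ to $L_w$, and the associates of $\sqrt{-3}$ contribute $(-1)^{v(w)}(-3)^{-w/2}$. Every other primitive vector has $|\lambda|^2\ge7$. So the two quantities to be bounded are at most
\[3^{3-w/2}\cdot\tfrac13Z_6(\tfrac12)\qquad\text{and}\qquad7^{3-w/2}\left(\tfrac13Z_6(\tfrac12)-\tfrac1{27}\right).\]
The estimates now follow from $Z_6(\frac12)<0.134$.
\end{proof}

\subsection{The Sign of the Leading Coefficient}
Assume $l\ge8$. By Lemma \ref{taylor}, there is a real number $Q$ with
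\begin{equation}\label{Q}
g^nG\left(\tfrac\pi3+t\right)=Qs^v+O_{k,l}\left(|s|^{v+3}\right).
\end{equation}
If $v(k)+v(l)\ge3$, then $Q=-3b_nL_n<0$. Otherwise $Q=9b_kb_lL_kL_l-3b_nL_n$, which has the sign of $\Lambda-\kappa$, where
\[\Lambda=\frac{L_kL_l}{L_n},\qquad\kappa=\frac{b_n}{3b_kb_l}.\]
The six classes with $v(k)+v(l)\le2$ are as follows:
\[\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccccc}
(k,l)\bmod6&(0,0)&(4,0)&(2,0)&(0,2)&(0,4)&(4,4)\\\hline
\kappa&\frac13&\frac n{3k}&\frac{n(n+1)}{3k(k+1)}&\frac{n(n+1)}{3l(l+1)}&\frac n{3l}&\frac{n(n+1)}{6kl}
\end{array}\]

\begin{lemma}\label{generic}
Suppose that $l\ge8$, $v(k)+v(l)\le2$ and $\kappa\ne1$. Then $Q$ is nonzero and has the sign of $1-\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{taylor}, $L_k$ and $L_l$ differ from $1$ by at most $1.21\cdot3^{-l/2}$, and $L_n$ differs from $1$ by at most $\frac1{81}$ of this. Hence $|\Lambda-1|<3^{1-l/2}\le\frac1{27}$. It is therefore enough to prove that $|\kappa-1|>3^{1-l/2}$.

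In the classes $(0,0)$ and $(4,0)$ we have $\kappa\le\frac23$. In the class $(0,2)$ we have $n\ge2l+4$, so $\kappa>\frac43$. In the class $(0,4)$ we have $l\ge10$ and
\[|\kappa-1|=\frac{|k-2l|}{3l}\ge\frac2{3l}>3^{1-l/2}.\]
In the two remaining classes, the numerator and the denominator of $\kappa$, as written in the table, are both multiples of $6$.

In the class $(2,0)$ we have $l\ge12$. If $k\ge\frac32l$, then $\kappa\le\frac{n^2}{3k^2}\le\frac{25}{27}$. Otherwise $k+1\le\frac32l$, and
\[|\kappa-1|\ge\frac2{k(k+1)}>\frac8{9l^2}>3^{1-l/2}.\]

In the class $(4,4)$, if $k\ge4l$ then $\kappa>\frac{n^2}{6kl}\ge\frac{25}{24}$. If $k<4l$ and $l\ge16$, then
\[|\kappa-1|\ge\frac1{kl}>\frac1{4l^2}>3^{1-l/2}.\]
This leaves $l=10$ and $k=10,16,22,28,34$, for which $6kl-n(n+1)$ equals $180$, $258$, $264$, $198$, $60$. In each of these cases $|\kappa-1|\ge\frac1k>\frac1{81}$.
\end{proof}

The case $\kappa=1$ leads to Pell equations.

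\begin{lemma}\label{pell}
Suppose that $l\ge8$, $v(k)+v(l)\le2$ and $\kappa=1$. Then $k\equiv l\equiv4\pmod6$ and $Q>0$.
\end{lemma}
\begin{proof}
The bounds in the last proof exclude the classes $(0,0)$, $(4,0)$ and $(0,2)$. The class $(0,4)$ is excluded because there $k\not\equiv2l\pmod 6$.

In the class $(2,0)$, the numbers $X=2n+1$ and $Y=2k+1$ would satisfy $X^2-3Y^2=-2$ and $X\equiv Y\equiv5\pmod{12}$. The positive solutions of this equation are
\[X+Y\sqrt3=(1+\sqrt3)(2+\sqrt3)^\nu,\qquad\nu\ge0.\]
They satisfy $X\equiv(-1)^\nu\pmod3$, and modulo $4$ the pair $(X,Y)$ cycles through $(1,1)$, $(1,3)$, $(3,3)$, $(3,1)$. So $X\equiv Y\equiv1\pmod4$ forces $4\mid\nu$, and hence $X\equiv1\pmod3$. This is a contradiction.

We are therefore in the class $(4,4)$, and $n(n+1)=6kl$. This implies $8\mid n$, and it is equivalent to $(n-1)^2-3m^2=1$. Thus
\[n-1+m\sqrt3=(2+\sqrt3)^\nu\]
for some $\nu\ge0$. Modulo $8$, the powers of $2+\sqrt3$ cycle through $1$, $2+\sqrt3$, $7+4\sqrt3$, $2+7\sqrt3$. Since $n-1\equiv7\pmod8$, we get $m\equiv4\pmod8$. It follows that $l/2=(n-m)/4$ is odd. As $6\mid m$, it also follows that $m\ge12$.

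Since $v(l)=1$ and $l\ge10$, Lemma \ref{taylor} now gives
\[L_l\ge1+3^{-l/2}-3\cdot7^{-l/2}\ge1+0.9\cdot3^{-l/2},\]
while $L_k$ and $L_n$ differ from $1$ by less than $0.01\cdot3^{-l/2}$. Hence $\Lambda>1=\kappa$.
\end{proof}

\begin{remark}
We have $(2+\sqrt3)^6=1351+780\sqrt3\equiv1\pmod3$. So every $\nu\equiv6\pmod{12}$ gives a pair in the class $(4,4)$ with $\kappa=1$. The first is $(k,l)=(1066,286)$.
\end{remark}

\subsection{Proof of Theorem \ref{count}}
Suppose first that $l=4$ or $l=6$. There are no right nodes, so by $(*)$ all the roots of $F_{k,l}$ lie in $(0,1728)$. Hence $B_{k,l}=0=\lceil l/6\rceil-1$. This agrees with the theorem, because for these $l$ the conditions (i)--(iv) hold only for $(k,l)=(4,4),(6,4),(10,4)$, which are excluded.

If $l\ge8$, then $Q\ne0$ in every class. By \eqref{Q}, $G$ vanishes to order exactly $v$ at $\frac\pi3$, and \eqref{G} shows that $F_{k,l}(0)\ne0$.

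So for every $l$, the $D-1$ simple roots of $F_{k,l}$ differ from $0$ and $1728$. By \eqref{faber}, this proves the statements on the orders of the zeros, and $A_{k,l}+B_{k,l}=D-1$.

It remains to find $B_{k,l}$ for $l\ge8$. By $(*)$, there are $\lceil l/6\rceil-2$ zeros between the right nodes and none beyond the last one. Between $\frac\pi3$ and the first right node there is at most one zero, and it is simple. Now $G$ has the sign of $Q$ just to the right of $\frac\pi3$, and the sign $(-1)^{h_2}$ at the first right node. So the extra zero is present exactly when $(-1)^{h_2}Q<0$. We go through the classes modulo $6$, using Lemmas \ref{generic} and \ref{pell}.
\begin{itemize}
\item If $l\equiv2$, then $h_2=1$ and $Q<0$ for every $k$. The extra zero is absent.
\item If $l\equiv0$, then $h_2=3$, and the extra zero is absent exactly when $Q<0$. This means that $k\equiv2$ and $n(n+1)>3k(k+1)$.
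\item If $l\equiv4$, then $h_2=2$, and the extra zero is absent exactly when $Q>0$. This means that either $k\equiv0$ and $k<2l$, or $k\equiv4$ and $n(n+1)\le6kl$.
\end{itemize}
These are the cases (i)--(iv) of the theorem.\qed

\subsection{Some Examples}
The first weight with $D=2$ is $n=24$. There $F_{k,l}$ is linear, and its root, rounded to the nearest integer, is as follows:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(k,l)&(20,4)&(18,6)&(16,8)&(14,10)&(12,12)\\\hline
\text{root}&541&484&268&-451&-1376
\end{array}\]
The first three zeros lie on $\cA$ and the last two on $\cL$, as Theorem \ref{count} requires.

For $l=22$ and $k\equiv4\pmod6$, condition (iv) holds up to $k=76$ and fails from $k=82$ on. So $B_{76,22}=2$ and $B_{82,22}=3$. For $l=42$, condition (ii) holds for $k=56$ and fails for $k=68$. So $B_{56,42}=5$ and $B_{68,42}=6$. These four values agree with the computations reported in \cite[\S1.1]{RVY}.

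\end{document}
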